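\documentclass{elsart}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{frontmatter}

\title{Vanishing multiscaling exponents in the SOC model of wind reversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reversals of the mean wind in turbulent convection have been assigned to the
universality class of the two-dimensional Bak-Tang-Wiesenfeld model, because
the two systems gave similar multiscaling exponents. It is proved here that
the exponents of the model are all zero. On an $L\times L$ lattice, the
normalized moments of the dissipation rate vary by at most a power of $\ln L$
over the whole range of averaging times. The same moments are calculated for
a wind without memory, and are found to imitate multiscaling. A quantity that
does separate the two mechanisms is given.
\end{abstract}

\end{frontmatter}

\section{Introduction}

At high Rayleigh numbers, a convection cell carries a circulation as large as
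the cell itself. This mean wind changes direction at irregular times, and in
cryogenic helium the intervals between reversals are very broadly distributed
\cite{sbn}. One explanation is that turbulent noise drives the flow from one
metastable state to the other. A second is self-organized criticality (SOC).

Sreenivasan, Bershadskii and Niemela \cite{src} tested the second idea. They
formed a ``dissipation rate'' from successive intervals and measured its
multiscaling exponents. These agreed with the exponents that De Menech and
Stella \cite{ms} had obtained by simulating toppling waves in the
two-dimensional Bak-Tang-Wiesenfeld (BTW) model \cite{btw}. The agreement was
taken to suggest a common universality class. Later evidence is mixed.
Further signs of criticality were reported in \cite{hwa}, Brown and Ahlers
\cite{ba} found Poisson statistics in their own experiment, and Bills and
Wettlaufer \cite{bw} obtained multifractal reversal statistics from a
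stochastic Lorenz system.

The BTW exponents themselves have been known only numerically. Single waves
are well understood through spanning forests \cite{ikp,bhj,yan}, but the
dissipation rate depends on consecutive waves, which have mostly been studied
by scaling arguments and simulation \cite{pki,pb}. The closest rigorous work
is Bou-Rabee's proof that planar avalanches are finite \cite{br}. He showed
that a wave can miss a site of its predecessor only if a certain tree path
touches the boundary of that predecessor (compare \cite{pki}). He bounded the
frequency of such contacts by a negative power of a logarithm; that they
disappear in the scaling limit goes back to Schramm \cite{sch}. We use his
reduction and sharpen the contact estimate. The main step is a bound in the
opposite direction, which fixes the exponents.

\section{Multiscaling properties of the waves and of a memoryless wind}

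Up to a cutoff, the observed life-times $\tau$ of the wind have the density
\begin{equation}
P(\tau)\sim\tau^{-1}. \label{pdf}
\end{equation}
Both explanations allow this law. Ref.~\cite{src} asked whether a finer
statistic can tell them apart, and whether the measured exponents define a
universality class.

In the BTW model each site of $V=\{1,\dots,L\}^2$ holds a number of grains,
its height. A site of height at least four topples and passes one grain to
each neighbor. The sites outside $V$ form the sink $\partial$, where grains
are lost. Whenever the pile is stable, a grain is added at a uniformly chosen
site $x$. A wave consists of one toppling of $x$ and all the topplings that
can follow while $x$ is kept from toppling again \cite{ikp}. Listing the waves
of successive avalanches gives a sequence of sizes $s_k\le L^2$, whose
distribution is also of the form (\ref{pdf}). Averages
$\langle\cdot\rangle$ and frequencies $\mathrm{Prob}$ are taken along this
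sequence in the stationary state.

The dissipation rate and its exponents $\mu_p$ are defined by \cite{src,ms}
\begin{equation}
\epsilon_t=\frac1t\sum_{k=1}^t(s_{k+1}-s_k)^2,\qquad
R_p(t)=\frac{\langle\epsilon_t^p\rangle}{\langle\epsilon_t\rangle^p}
\sim t^{-\mu_p}. \label{def}
\end{equation}
For the wind, $\tau_k$ takes the place of $s_k$. For the waves, the power law
was proposed for $1<t<L^{0.7}$ \cite{ms}. Below, $c$ and $C$ are positive
constants that may change from line to line, $L$ is large, and $\ell=\ln L$.

\medskip\noindent{\bf Theorem 1.} {\it There is a constant $b$ such that the
BTW waves satisfy, for all $t\ge1$ and $p>0$,
\begin{equation}
|\ln R_p(t)|\le b\,|p-1|\ln\ln L. \label{main}
\end{equation}
Moreover, for all $t\ge1$ and $p\ge1$,}
\begin{equation}
R_p(t)\ge c^p\,t^{1-p}\,\ell^{\,2p-b},\qquad
\frac{\langle\epsilon_t\rangle}{2\,\mathrm{Var}\,s}\le\frac C\ell .
\label{more}
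\end{equation}

Since $\ln R_p$ has the sign of $p-1$, the slope measured between any two
times $t_1<t_2$ obeys
\begin{equation}
|\mu_p|\le b\,|p-1|\,\frac{\ln\ln L}{\ln(t_2/t_1)} . \label{slope}
\end{equation}
Thus {\it $\mu_p\to0$ for every $p>0$} on the range proposed in \cite{ms}, and
on any range wider than all powers of $\ln L$.

For comparison, consider independent life-times with density
$\varphi(\tau/\tau_c)/(\lambda\tau)$ on $\tau\ge1$. The cutoff function
$\varphi\ge0$ is continuous, has $\varphi(0)=1$, and decays faster than any
power. The normalization is $\lambda\sim\ln\tau_c$. Put
$m_q=\int_0^\infty v^{q-1}\varphi(v)\,dv$.

\medskip\noindent{\bf Theorem 2.} {\it For this memoryless wind,
$\langle\epsilon_t\rangle=2\,\mathrm{Var}\,\tau$. For integer $p\ge1$, as $t$
and $\tau_c$ tend to infinity in any manner,
\begin{equation}
R_p(t)=\frac{1+o(1)}{m_2^p}\sum_{\mathcal P}u^{|\mathcal P|-p}
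\prod_{B\in\mathcal P}m_{2|B|},\qquad u=\frac t\lambda , \label{null}
\end{equation}
where $\mathcal P$ runs over the partitions of $\{1,\dots,p\}$ into blocks.}

\medskip
Theorem 1 rests on the following statement about consecutive waves.

\medskip\noindent{\bf Proposition.} {\it There is $a>0$ such that}
\begin{align}
\langle|s_{k+1}-s_k|\rangle&\le CL^2/\ell^2, \label{up}\\
\mathrm{Prob}\,(|s_{k+1}-s_k|\ge aL^2)&\ge\ell^{-C}. \label{low}
\end{align}

We prove it in Sections 2.1--2.5 and deduce the theorems in Section 2.6.

\subsection{Waves and forests}

Distances are in the maximum norm, and $Q(o,r)$ is the square of radius $r$
centered at $o$. Let $G$ be the inverse of the toppling matrix and $d(x)$ the
distance from $x$ to $\partial$. We use standard random walk estimates
\cite{ll}:
\[
G\le C\ell,\qquad \sum_yG(x,y)\le CL\,d(x),\qquad
\mathcal N:=\sum_xG(x,x)\asymp L^2\ell .
\]
We also use Beurling's estimate. If a path runs from $Q(o,r)$ to the outside
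of $Q(o,r')$, a walk from $o$ leaves $Q(o,r')$ without meeting it with
probability at most $C(r/r')^{1/2}$.

{\it Burning.} Declare $\partial$, and possibly some sites of $V$, to be roots.
Give every other site the threshold $\theta=4-\text{height}\in\{1,2,3,4\}$.
Light some of the roots. A non-root site burns once $\theta$ of its edges
lead to burnt sites. A configuration is recurrent if everything burns when
all roots are lit \cite{dhar}.

Burning can be done one edge at a time. Choose an unexamined edge from a root
or a burnt site to an unburnt non-root site $v$. If it is the $\theta(v)$-th
edge examined at $v$, burn $v$ and keep the edge. For any rule that chooses
the edge from the preceding choices and outcomes, the kept edges give a
bijection from recurrent configurations to rooted spanning forests. The
inverse runs the same rule, burning $v$ when the examined edge is in the
forest. This is a familiar form of the Majumdar-Dhar bijection \cite{md,cl}.
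The rules below have stages, each continued for as long as possible. To
{\it avoid} a site is to leave the edges into it unexamined.

{\it Consecutive waves.} Let $\mathcal R_x$ be the set of recurrent
configurations with roots $x$ and $\partial$. Add a grain at $x$ to each
recurrent state of the pile, and record the heights off $x$ before each wave.
Every $\eta\in\mathcal R_x$ is recorded exactly once \cite{ikp,bhj}. Let
$\mathcal T$ be the number of spanning trees rooted at $\partial$, and let
$M_x$ be counting measure on $\mathcal R_x$, or on its forests, divided by
$\mathcal T$. Its total mass is $G(x,x)$, and averages over waves are given by
$\mathcal N^{-1}\sum_xM_x$.

Let $X(\eta)$ be the set burnt from $x$ alone, and $Y(\eta)$ the set burnt
from $\partial$ alone. The wave that starts from $\eta$ is $X(\eta)$. If both
roots send a grain along each of their edges, every other site topples once
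and $\eta$ is restored \cite{dhar}. Doing this first for $x$ and then for
$\partial$ shows that a wave permutes $\mathcal R_x$, and that the wave that
ends in $\eta$ is $V\setminus Y(\eta)$. Unless that wave is the last of its
avalanche,
\begin{equation}
s_{k+1}-s_k=J(\eta):=|X(\eta)|+|Y(\eta)\cap V|-L^2 . \label{J}
\end{equation}
If it is the last, then $\eta$ starts a first wave. Note that {\it $J$ cannot
decrease when a threshold is lowered}.

{\it Forests.} By Wilson's algorithm \cite{wil}, a uniform rooted forest is
built by running random walks from the sites, in any order, until they hit
the part already built, and erasing their loops. In particular, $z$ is joined
to $x$ with $M_x$-measure $G(x,z)$.

A wave is last when some neighbor of $x$ is joined to $\partial$. Given the
path from $z$ to $x$, Beurling's estimate bounds the probability of this by
$C(1+\min\{|x-z|,d(x)\})^{-1/2}$. Multiplying by $G(x,z)/\mathcal N$ and
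summing over $x$ and $z$ gives
\begin{equation}
\langle s_k\,\mathbf 1(\text{wave $k$ is last})\rangle\le CL^{3/2}.
\label{last}
\end{equation}

Color the roots black or red, with $\partial$ always red, and give each site
the color of its root. When roots are added, the new uniform forest can be
coupled to lie inside the old one (Exercise 10.8 of \cite{lp}, used in this
way in \cite{br}). Each site then keeps its root or is joined to a new one.
So adding roots of one color stochastically enlarges the set of that color.
Running Wilson's algorithm first from a set $U$ now gives
\begin{equation}
\Pr(U\cup U'\text{ black})\ge\Pr(U\text{ black})\Pr(U'\text{ black}).
\label{fkg}
\end{equation}

\subsection{Contacts}

\noindent{\bf Lemma 1.} {\it Suppose that $Q=Q(o,3r)$ contains no red root.
Let $\gamma$ be a connected set of black roots not contained in $Q$. The
probability that some site of $\gamma\cap Q(o,r)$ has a red neighbor is at
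most $C/\ln(r+2)$.}

\medskip\noindent{\it Proof.} We may take $r$ large. By monotonicity we may
assume that the black roots are $\gamma\cap Q$ and that all sites outside $Q$
are red roots. Each component $D$ of $Q\setminus\gamma$ has a connected
complement, so the unit squares centered at its sites form a Jordan domain.

Fix an edge $f$ from $D$ to the outside of $Q$. List the other edges leaving
$D$ in cyclic order, starting after $f$, as $e_j=(y_j,v_j)$ with $y_j\in D$.
Let $Z_f$ count the $j$ for which $v_j\in Q(o,2r)$ and the forest path of
$y_j$ ends with $f$. By reversibility, $\sum_f\mathrm EZ_f$, summed over all
components, is at most the effective conductance between $Q(o,2r)$ and the
outside of $Q$. It is therefore at most $C$.

Run Wilson's algorithm, in order, from those $y_j$ with $v_j\in Q(o,r)$. Stop
at the first index $n$, if there is one, whose path $\beta$ ends with $f$. We
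claim that the conditional mean of $Z_f$ is then at least $c\ln r$. The
probability of stopping is consequently at most $\mathrm EZ_f/(c\ln r)$, and
summing over $f$ proves the lemma.

Together, $e_n$ and $\beta$ cut the domain in two. The earlier paths are
disjoint from $\beta$ and lie on the side of $e_1,\dots,e_{n-1}$. Let
$\mathcal G$ be the set of edges on the other side, including the $e_j$ with
$j>n$. On its vertices, let $\psi$ be the probability that a walk leaves $D$
before hitting $\beta$. For $j>n$, the path of $y_j$ ends with $f$ with
conditional probability $1-\psi(y_j)$.

Take $0\le\chi\le1$ equal to one on $Q(y_n,r/2)$, zero outside $Q(y_n,r-1)$,
and with gradient at most $C/r$. The function $\psi$ is zero on $\beta$, one
at the $v_j$, and harmonic elsewhere. Summation by parts gives
\begin{align*}
\sum_{j>n}\chi(v_j)^2\,(1-\psi(y_j))
&=\sum_{vw\in\mathcal G}(\psi_v-\psi_w)(\psi_v\chi_v^2-\psi_w\chi_w^2)\\
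&=\sum_{vw\in\mathcal G}\left[(\psi_v\chi_v-\psi_w\chi_w)^2
-\psi_v\psi_w(\chi_v-\chi_w)^2\right].
\end{align*}
The subtracted terms total at most $C$. For $1\le i\le r/2$, the perimeter of
$Q(y_n,i)$ separates the midpoint of $e_n$ from that of $f$. It therefore
contains a path in $\mathcal G$ from $\beta$ to some $v_j$, along which
$\psi\chi$ goes from $0$ to $1$ in at most $8i$ steps. These paths are
disjoint, so the right side is at least
$\sum_{i\le r/2}(8i)^{-1}-C\ge c\ln r$. \hfill$\Box$

\medskip
We also need to know how often a path comes close to the roots. Let $\Gamma$ be
a connected set containing $\partial$, and run a walk until it hits $\Gamma$.
Consider the visited sites at distance in $[2^i,2^{i+1})$ from $\Gamma$. Let
$N_i$ be the least number of squares of radius $\lfloor2^i/4\rfloor$, centered
at such sites, that cover them all. From any such site, the walk hits $\Gamma$
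before moving a distance $2^{i+3}$ with probability at least $c$. Each such
attempt requires boundedly many squares. Hence
\begin{equation}
\mathrm EN_i\le C,\qquad N_i=0\quad\text{for }i>\log_2L . \label{N}
\end{equation}

\subsection{The mean increment}

Suppose that $z$ lies in the wave ending in $\eta$ but not in the wave
starting from it, that is, $z\notin X\cup Y$. Burn first from $\partial$, then
from $x$ avoiding the neighbors of $Y$, and then without restriction. The tree
of $\partial$ spans $Y$, and the sites burnt in the second stage belong to
$X$. So the forest path $\gamma$ from $z$ to $x$ has a neighbor joined to
$\partial$. This is the reduction of \cite{br}. Given $\gamma$, the rest of
the forest is uniform, with black roots $\gamma$ and red root $\partial$.

We sum the measure of this event over $x$ and $z$. Pairs with
$|x-z|\le\sqrt L$ contribute at most $CL^3\ell$, so consider the other pairs.
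For each dyadic $d\le L$, divide the sites at distance in $[d,2d)$ from
$\partial$ into at most $CL/d$ sets $S$ of diameter at most $d$. The set
$\gamma\cap S$ is covered by boundedly many squares of radius
$\lfloor\min\{d,\mathrm{diam}\,\gamma\}/10\rfloor$ centered on it. By Lemma 1,
it has a red neighbor with conditional probability at most
$C/\ln(2+\min\{d,\sqrt L\})$.

The path $\gamma$ can meet $S$ only if the walk that generates it does. Thus
\[
\sum_{x,z}M_x(z\text{ is joined to }x,\ \gamma\text{ meets }S)
\le\sum_z\Pr\nolimits_z(\text{hit }S)\,\max_{w\in S}\sum_xG(w,x)
\le C(Ld)^2 .
\]
Here $\sum_z\Pr_z(\text{hit }S)\le CLd$. Indeed, a walk that hits $S$ spends
mean time at least $cd^2$ within distance $d$ of $S$, while the mean time
spent there, summed over starting points, is at most $CLd^3$. Therefore
\[
\sum_{x,z}M_x(z\notin X\cup Y)\le CL^3\ell
+\sum_d\frac{CL^3d}{\ln(2+\min\{d,\sqrt L\})}\le\frac{CL^4}{\ell}.
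\]
Dividing by $\mathcal N$ and adding (\ref{last}) gives
$\langle(s_k-s_{k+1})_+\rangle\le CL^2/\ell^2$. The increments have mean zero
by stationarity, and (\ref{up}) follows.

\subsection{Gates}

A contact need not change the size of a wave, since the next wave may get
around it or gain area elsewhere. We look instead for a single site whose
threshold controls a large region, and use the monotonicity of $J$.

Fix $z$ at the center of $V$, fix $x$ within $L/20$ of $(L/4,L/2)$, and let
$\kappa>0$ be small. For a site $g\ne x$, let $\xi$ be recurrent with roots
$\partial$, $x$ and $g$. Define the following sets:
\begin{itemize}
\item $Y_g$ is burnt from $\partial$ alone, $H_g$ is burnt from $\partial$ and
$x$ together, and $A_g=H_g\setminus Y_g$;
\item $K_g$ is burnt from $g$ alone, when no other site in or adjacent to
$H_g$ is allowed to burn.
\end{itemize}
Call $g$ a {\it gate} of $\xi$ if it is adjacent to both $Y_g$ and $A_g$,
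$z\in K_g$, and $|K_g|\ge\kappa L^2$. A gate of $\eta\in\mathcal R_x$ is
defined by forgetting the threshold at $g$.

\medskip\noindent{\bf Lemma 2.} {\it There are at least
$\ell^{-C}\mathcal T$ pairs $(g,\xi)$ in which $g$ is a gate of $\xi$.}

\medskip\noindent{\it Proof.} Burn from $\partial$, then from $x$, then from
$g$ avoiding the neighbors of $H_g$, and then without restriction. The trees
of $\partial$ and $x$ span $Y_g$ and $A_g$. A site lies in $K_g$ exactly when
it is joined to $g$ by a forest path on which only $g$ may have a neighbor in
another tree. We construct such forests from a uniform spanning tree.

Let $\Gamma$ consist of $\partial$ and the tree path from $x$. With
probability at least $c$, this path stays in the left third of $V$. Run the
walk from $z$ until it hits $\Gamma$, and let $w$ be its first site adjacent
to $\Gamma$. With conditional probability at least $c$, the site $w$ is at
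distance at least $3$ from $x$ and from $\partial$, and the next step enters
$\Gamma$. This is because a walk that circles $x$, staying away from $x$ and
$\partial$, must cross $\Gamma$. By (\ref{N}) and Markov's inequality, we can
also require
\begin{equation}
\sum_i\frac{N_i}{i+1}\le C\ln\ell \label{sum}
\end{equation}
and keep the probability bounded below. Condition on these walks. Let $\gamma$
be the tree path from $z$ to $w$. Color $\gamma$ black and $\Gamma$ red.

Let $\mathcal E$ be the event that all neighbors of $\gamma$ outside $\Gamma$
are black. For the part of $\gamma$ in one of the $N_i$ squares, the
corresponding event has probability at least $e^{-C/(i+1)}$. For large $i$
this follows from Lemma 1. For bounded $i$ it follows from (\ref{fkg}), since
each such neighbor is black with probability at least $1/4$. Now (\ref{fkg})
and (\ref{sum}) give $\Pr(\mathcal E)\ge\ell^{-C}$.

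For $z'\in Q(z,\delta L)$, let $\mathcal E_{z'}$ be the event that the branch
of $z'$ reaches $\gamma$ inside $Q(z,L/40)$ and has only black neighbors. For
small $\delta$, Beurling's estimate and Lemma 1 give
$\Pr(\mathcal E_{z'})\ge1/2$. When this event occurs, the walks that verify it
add only black roots, so $\Pr(\mathcal E_{z'}\mid\mathcal E)\ge1/2$. Given
$\mathcal E$, with probability at least $1/3$, a quarter or more of the events
$\mathcal E_{z'}$ therefore occur.

Cut each tree with all these properties into three. If $w$ has only one
neighbor in $\Gamma$, call it $g$ and delete the two edges of the path from
$x$ at $g$. Otherwise put $g=w$, delete the tree edge from $w$ to $\Gamma$,
and cut the path from $x$ just after its first site adjacent to $w$. In both
cases $g$ is adjacent to the trees of $x$ and $\partial$. Also, $K_g$ contains
$z$ and every $z'$ for which $\mathcal E_{z'}$ occurs. So $g$ is a gate if
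$\kappa$ is small. The deleted edges are within distance $2$ of $g$, so each
pair arises from boundedly many trees. \hfill$\Box$

\medskip
Call a gate $g$ of $\eta$ {\it open} if $\theta(g)=1$. Call it {\it closed} if
$\theta(g)$ exceeds by one the number of edges from $g$ to $Y_g$.

\medskip\noindent{\bf Lemma 3.} {\it Each $\eta\in\mathcal R_x$ has at most
one closed gate. The number $n(\eta)$ of open gates satisfies
$\sum_\eta n(\eta)(n(\eta)-1)\le C\ell\,\mathcal T$.}

\medskip\noindent{\it Proof.} Let $g\ne h$ be gates of $\eta$, with $g$
burning before $h$ in some complete burning. Then $g\in H_h$. If
$h\notin K_g$, all of $K_g$ would burn without $h$, which contradicts
$z\notin H_h$. Hence $h\in K_g$, and $h$ is neither in nor adjacent to $H_g$.
If both gates were closed we would have $Y_g=Y(\eta)=Y_h$. This is impossible,
because $h$ is adjacent to $Y_h$.

Now let $g$ be open, so that $Y_g\cup\{g\}\subset Y_h$. With roots $\partial$,
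$x$ and $g$, burn in six stages:
\begin{enumerate}
\item from $\partial$;
\item from $x$;
\item from $g$, avoiding $h$ and the neighbors of $A_g$;
\item avoiding only $h$;
\item avoiding the neighbors of $A_g$, and beginning with the edges into $h$
from $g$ and from the sites of stage 3;
\item without restriction.
\end{enumerate}
The sites of stage 3 use no edge from $A_g$, so they lie in $Y_h$. After stage
4 the burnt set is $H_h$. Since $h\in K_g$, it has at least $\theta(h)$ edges
to $g$ and the sites of stage 3, and its parent is one of these. Since
$z\in K_g\setminus H_h$, it burns in stage 5. Thus the path from $z$ to $g$
passes through $h$, and $g$ is its only site adjacent to $A_g$.

Choose a neighbor $y\in A_h$ of $h$. It lies in neither $H_g$ nor $Y_h$, so it
burns in stage 4. Its path to $g$ therefore contains a site $v\ne g$ adjacent
to $A_g$. Add an edge from $v$ to $A_g$ and an edge from $g$ to $Y_g$. This
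gives a spanning tree $T$. Its path $\pi$ from $z$ to $\partial$ contains $h$,
and $x$ and $y$ lie in the same component of $T\setminus\pi$.

The triple $(T,h,y)$ determines $(\eta,g,h)$. The site $v$ is where the paths
from $x$ and $y$ to $\partial$ meet. Deleting the edge from $v$ toward $x$
identifies $A_g$. Then $g$ is the first site of $\pi$ adjacent to $A_g$, and
deleting the next edge of $\pi$ restores the forest. The burning rule and
$\theta(g)=1$ then give $\eta$.

It remains to bound the mean number of such edges $hy$ in a uniform tree.
Generate $\pi$, put $\Gamma=\pi\cup\partial$, and let $\beta$ be the part of
the branch of $x$ outside $\Gamma$. The conditional mean is at most
\[
\sum_{hy:\,h\in\Gamma}\Pr\nolimits_y(\text{hit $\beta$ before $\Gamma$}),
\]
which is the effective conductance between $\beta$ and $\Gamma$. For each
square in (\ref{N}) there is a function of bounded Dirichlet energy that is
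one on the square and zero on $\Gamma$. Taking their maximum bounds the
conductance by $C\sum_iN_i$, whose mean is at most $C\ell$. \hfill$\Box$

\subsection{Macroscopic jumps}

Each pair in Lemma 2 gives two elements of $\mathcal R_x$: $\eta^-$, with the
gate closed, and $\eta^+$, with the gate open. Both are recurrent, because $g$
has a neighbor in $A_g$. They satisfy
\[
Y(\eta^-)=Y_g,\qquad Y(\eta^+)\supset Y_g\cup K_g,\qquad
X(\eta^+)\supset X(\eta^-).
\]
Hence $J(\eta^+)-J(\eta^-)\ge\kappa L^2$, and one of the two has
$|J|\ge\kappa L^2/2$.

The same sign works for at least half of the pairs, say for $m\mathcal T$ of
them, with $m\ge\ell^{-C}$. If the sign is minus, the configurations are
distinct by Lemma 3. If it is plus, Lemma 3 and the Cauchy-Schwarz inequality
give at least $m^2\mathcal T/(m+C\ell)$ distinct configurations. Thus
$M_x(|J|\ge\kappa L^2/2)\ge\ell^{-C}$. There are at least $cL^2$ choices of
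$x$, so these configurations have frequency at least $\ell^{-C}$.

Within an avalanche, (\ref{J}) turns each of them into a jump. Any other such
configuration ends a last wave and starts a first wave, one of which has size
at least $\kappa L^2/2$. By (\ref{last}), last waves larger than
$\kappa L^2/4$ have frequency $O(L^{-1/2})$. Apart from cases of that
frequency, the first wave is therefore the large one, and its actual
predecessor in the sequence has size at most $\kappa L^2/4$. This proves
(\ref{low}) with $a=\kappa/4$.

\subsection{The exponents}

{\it Proof of Theorem 1.} By stationarity,
$\langle\epsilon_t\rangle=\langle(s_{k+1}-s_k)^2\rangle$. For $b$ large
enough, the Proposition gives
\[
L^4\ell^{-b}\le\langle\epsilon_t\rangle\le CL^4\ell^{-2}.
\]
Also $0\le\epsilon_t\le L^4$. For $p\ge1$ it follows that
\[
1\le R_p(t)\le(L^4/\langle\epsilon_t\rangle)^{p-1}\le\ell^{\,b(p-1)},
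\]
and for $p<1$ all three inequalities are reversed. This is (\ref{main}). For
$p\ge1$, (\ref{low}) gives
\[
\langle\epsilon_t^p\rangle\ge t^{1-p}\langle|s_{k+1}-s_k|^{2p}\rangle
\ge t^{1-p}(aL^2)^{2p}\ell^{-b},
\]
which is the first part of (\ref{more}).

For the second part, take $x,z,z'$ in the central square of side $L/2$, with
$|x-z|\ge L/10$. Then $G(x,z)\ge c$, and a walk from $z'$ hits any given path
from $z$ to $x$ before $\partial$ with probability at least $c$. Hence
$\langle s^2\rangle\ge cL^4/\ell$. Since
$\langle s\rangle=\mathcal N^{-1}\sum_{x,z}G(x,z)\le CL^2/\ell$, we have
$\mathrm{Var}\,s\ge cL^4/\ell$. \hfill$\Box$

\medskip
The structure functions $F_q(t)=\langle|s_{k+t}-s_k|^q\rangle^{1/q}$ of
\cite{ms} are settled in the same way. A jump from $s_{k+t}$ to $s_{k+t+1}$
puts one of them at distance at least $aL^2/2$ from $s_k$. For all $t\ge1$ and
$q>0$, therefore,
\[
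cL^2\ell^{-C/q}\le\max\{F_q(t),F_q(t+1)\}\le L^2 .
\]
If $F_q(t)\sim L^{\sigma_q}t^{\zeta_q}$ for $t$ up to a power of $L$, then
$\sigma_q=2$ and $\zeta_q=0$. The simulations of \cite{ms}, with $L\le1024$,
gave values of $\sigma_q$ between $1.43$ and $1.91$.

\medskip\noindent{\it Proof of Theorem 2.} The first statement follows from
independence. Put $v_k=\tau_k/\tau_c$, so that
$\langle v_k^q\rangle=(m_q+o(1))/\lambda$ for $q>0$. We have
\[
t\epsilon_t/\tau_c^2=2\sum_{k=2}^tv_k^2+v_1^2+v_{t+1}^2
-2\sum_{k=1}^tv_kv_{k+1}.
\]
Expand the $p$-th power. Products drawn only from the first sum, grouped
according to which indices coincide, contribute
$(2^p+o(1))\sum_{\mathcal P}u^{|\mathcal P|}\prod_Bm_{2|B|}$ to the mean.
Among the other products, $O(t^{\min\{j-1,p\}})$ contain exactly $j$ distinct
variables, and each of these has mean $O(\lambda^{-j})$. Their total is
$O((u+u^p)(t^{-1}+\lambda^{-1}))$, which is negligible. Dividing by the $p$-th
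power of the case $p=1$ gives (\ref{null}). \hfill$\Box$

\section{Concluding remarks}

Do the measured exponents define a universality class shared with the BTW
model? They cannot, because the exponents of the model tend to zero. By
(\ref{slope}), a nonzero slope can persist only over a range of $t$ bounded by
a power of $\ln L$.

Nor is a nonlinear set of slopes evidence of memory. The local slope of
(\ref{null}) passes from $p-1$ to $0$ as $t/\ln\tau_c$ increases. For an
exponential cutoff the limiting curves are
\[
R_2=1+6/u,\qquad R_3=1+18/u+120/u^2 .
\]
At $u=6$ they give $(\mu_1,\mu_2,\mu_3)=(0,1/2,29/22)$, although the
life-times are independent.

Can the two mechanisms still be distinguished? They can, and no exponent needs
to be fitted. The mean dissipation rate divided by twice the variance equals
one for independent life-times, whatever their distribution. For the waves it
is $O(1/\ln L)$. The high moments differ as well. For $1\ll t\ll\ell$ and
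$\lambda\asymp\ell$, the lower bound in (\ref{more}) exceeds (\ref{null}) by a
factor of order $\ell^{\,p+1-b}$.

We have not determined the best value of $b$, or the shape of $R_p$ when $t$ is
below a power of $\ln L$. The theorems are asymptotic and do not dispute the
slopes measured at finite size. No data have been reanalyzed, so whether the
laboratory wind has memory remains a question for experiment.

\end{document}
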